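\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Bin}{\mathbf{Bin}}
\newcommand{\Po}{\mathbf{Po}}
\newcommand{\negl}{O(n^{-\infty})}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title[Limit laws for random $r$-out digraphs]{Limit Laws for the Diameter and the Stationary Distribution of Random $r$-out Digraphs}
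\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D(n,r)$ be the random $r$-out digraph on $n$ vertices. We determine the distribution function of its diameter up to an error that tends to zero uniformly over all $r=r(n)\ge2$. For fixed $r$ the diameter is $(1+\eta_r)\log_r n+\log_r\log n+O_p(1)$, and the last term has a discretized Gumbel law with an explicit periodic shift. This sharpens the first order estimate of Addario-Berry, Balle and Perarnau. If $r\to\infty$, the diameter is concentrated on two values. For fixed $r$ we also find the law of the smallest stationary probability $\pi_{\min}$ of the simple random walk, and show that with high probability the diameter equals $\lfloor\log_r((r-1)\log n/\pi_{\min})\rfloor$. Finally, we determine the largest stationary probability up to a factor $1+o(1)$. Its order is $r^{-\log^*n}(\log n)/n$.
\end{abstract}

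\maketitle

\section{Introduction}\label{sec:intro}

Let $(L_{u,i}:u\in[n],\,i\in[r])$ be independent uniform elements of $[n]=\{1,\dots,n\}$. The \emph{random $r$-out digraph} $D=D(n,r)$ has vertex set $[n]$ and, for each pair $(u,i)$, an edge with tail $u$ and head $L_{u,i}$. Loops and parallel edges are kept. We write $\dist(u,v)$ for the directed distance from $u$ to $v$, and $\diam(D)$ for the largest finite distance. Let $D_0$ be a largest strongly connected component of $D$. Let $\pi$ be the stationary distribution of the simple random walk on $D_0$, and let $\pi_{\min}$ and $\pi_{\max}$ be its extreme values.

Let $\lambda=\lambda_r$ be the positive solution of $1-\lambda=e^{-r\lambda}$, and set
\[
q=1-\lambda,\qquad \gamma=rq,\qquad \eta=\eta_r=\frac{\log r}{\lambda r-\log r},
\]
so that $\gamma=r^{-1/\eta}$. Addario-Berry, Balle and Perarnau~\cite{ABP} proved that for fixed $r\ge2$,
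\begin{equation}\label{eq:old}
\diam(D)=(1+\eta+o_p(1))\log_rn,\qquad \pi_{\min}=n^{-1-\eta+o_p(1)},\qquad \pi_{\max}=n^{-1+o_p(1)}.
\end{equation}
Here $o_p(1)$ tends to zero in probability, and below $O_p(1)$ is bounded in probability. We write \emph{whp} for ``with probability tending to one''.

In this paper we replace each estimate in~\eqref{eq:old} by a sharp one. For the diameter we also allow $r$ to depend on $n$ in an arbitrary way.

Two branching processes enter the statements. Let $(Z_k)_{k\ge0}$ be a Galton--Watson process with Poisson$(r)$ offspring and $Z_0=1$, and put
\[
W=\lim_{k\to\infty}r^{-k}Z_k,\qquad F(x)=\Pr(0<W\le x).
\]
Let $p_h$ be the probability that a Galton--Watson process with $\Bin(r,q)$ offspring reaches generation $h$. Thus $p_0=1$ and $p_{h+1}=1-(1-qp_h)^r$. Put
\[
\theta=\theta_r=(1-\gamma)\lim_{h\to\infty}\gamma^{-h}p_h.
\]
We will see that $1/4\le\theta\le1$. For an integer $t$, define
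\[
s_t=\frac{r^{t+1}}{(r-1)n},\qquad f_t(w)=\bigl(1-\exp(-ne^{-s_tw})\bigr)\mathbf 1_{\{w>0\}},\qquad \mu_t=\theta\, n\,\E f_t(W).
\]

\begin{theorem}\label{thm:main}
As $n\to\infty$,
\[
\sup_{r\ge2}\ \sup_{t\ge1}\ \bigl|\Pr(\diam(D(n,r))\le t)-e^{-\mu_t}\bigr|\longrightarrow0,
\]
where $r$ and $t$ range over integers. Moreover, for every $r=r(n)\ge2$, whp $\diam(D_0)=\diam(D)$.
\end{theorem}

For fixed $r$, the limit $Q(x)=x^{-1/\eta}\lim_{h\to\infty}\gamma^{-h}F(r^{-h}x)$ is a continuous positive function on $(0,\infty)$ with $Q(rx)=Q(x)$; see Section~\ref{sub:bp}.

\begin{corollary}\label{cor:main}
\textup{(i)} Fix $r\ge2$, and let
\[
m_n=(1+\eta)\log_rn+\log_r\log n,\qquad c_n=\theta\,(1-1/r)^{1/\eta}\,Q\bigl((r-1)n\log n\bigr).
\]
Then, uniformly over integers $t$,
\[
\Pr(\diam(D)\le t)=\exp\bigl(-c_n\gamma^{\,t-m_n}\bigr)+o(1).
\]
In particular, $\diam(D)=m_n+O_p(1)$.

\textup{(ii)} If $r=r(n)\to\infty$, then there are integers $t_n$ such that whp $\diam(D)\in\{t_n,t_n+1\}$.
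\end{corollary}

Let $\log^*n$ be the number of times the logarithm must be applied to $n$ to obtain a value at most~$1$.

\begin{theorem}\label{thm:dist}
Fix $r\ge2$.
\begin{enumerate}
\item[(i)] For every $x>0$, $\ \Pr(\pi_{\min}>xn^{-1-\eta})=\exp\bigl(-\theta\,Q(xn^{-\eta})\,x^{1/\eta}\bigr)+o(1)$.
\item[(ii)] Whp, $\ \diam(D)=\bigl\lfloor\log_r\bigl((r-1)(\log n)/\pi_{\min}\bigr)\bigr\rfloor$.
\item[(iii)] Define $\zeta_n>0$ by $\E e^{\zeta_nW}=n$. Then $\zeta_n=\Theta(r^{\log^*n})$ and
\[
\pi_{\max}=(1+o_p(1))\frac{\log n}{\zeta_n\,n}.
\]
\end{enumerate}
\end{theorem}

\noindent\textbf{Remarks.}
\begin{itemize}
\item The sequence $c_n$ is bounded away from $0$ and $\infty$. So for fixed $r$ no set of bounded size contains the diameter whp, and the term $O_p(1)$ cannot be reduced.
\item It was observed in~\cite{ABP} that the vertices which are hardest to reach sit on top of long thin ``towers''. Towers branch, so these vertices come in clusters, and $\theta$ is the reciprocal of the mean cluster size. One has $\theta_2\approx0.50$, and $\theta_r\to1$ as $r\to\infty$.
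\item For fixed $r$, the digraph $D$ is simple with probability bounded away from zero. Hence the estimate $\diam=m_n+O_p(1)$ and parts (ii) and (iii) of Theorem~\ref{thm:dist} also hold for the uniform simple $r$-out digraph.
\end{itemize}

\textbf{Outline.} Section~\ref{sec:related} discusses earlier work, and Section~\ref{sec:prelim} contains notation and branching process estimates. In Section~\ref{sec:proof} we deduce Theorem~\ref{thm:main} and Corollary~\ref{cor:main} from four technical statements. Section~\ref{sec:explore} describes how we expose $D$, and Section~\ref{sec:growth} follows an in-neighbourhood until it covers almost all vertices. The remaining technical statements are proved in Sections~\ref{sec:towers} and~\ref{sec:remote}. Theorem~\ref{thm:dist} is proved in Section~\ref{sec:stat}.

\section{Motivation and Related Work}\label{sec:related}

The digraph $D(n,r)$ is the transition graph of a uniformly random deterministic automaton with $n$ states and $r$ letters. Its diameter is the word length needed to pass from any state to any state accessible from it, and $\pi$ describes the state reached by a long random word. See~\cite{ABP} for the connection with learning theory, and~\cite{Gru,CD} for the component structure.

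\subsection{Diameters}
For random $(r+1)$-regular graphs, Bollob\'as and Fernandez de la Vega~\cite{BF} showed that the diameter is $\log_r(n\log n)+O_p(1)$. For $G(n,c/n)$ with $c>1$, Riordan and Wormald~\cite{RW} showed that it is a constant multiple of $\log n$ plus $O_p(1)$, and they described the fluctuations. They also proved two-point concentration when $c\to\infty$, complementing the results of Bollob\'as~\cite{Bol} on denser graphs. Corollary~\ref{cor:main} shows that $D(n,r)$ has both the $\log\log n$ term of the first model and the fluctuations of the second.

For sparse digraphs, Cai and Perarnau~\cite{CP1} extended the diameter estimate in~\eqref{eq:old} to the directed configuration model. Their result is also of first order, and they leave the second order term open. Caputo and Quattropani~\cite{CQ} treat bounded degree sequences in which all in- and out-degrees are at least two. This excludes $D(n,r)$, and there are no towers in that setting. Philips, Towsley and Wolf~\cite{PTW} obtained two-point concentration for out-regular digraphs whose degree is a large multiple of $\log n$. For fixed $r$, we know of no estimate for $\diam(D(n,r))$ that is more precise than~\eqref{eq:old}.

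\subsection{Stationary distributions}
Bordenave, Caputo and Salez~\cite{BCS} showed that typical stationary values in the directed configuration model are governed by a martingale limit attached to the in-neighbourhood. Extreme values were studied in~\cite{CQ}, and Cai and Perarnau~\cite{CP2} found the polynomial exponent of $\pi_{\min}$ for bounded degrees. The bounds of Cai, Caputo, Perarnau and Quattropani~\cite{CCPQ} in terms of the maximum in-degree apply to $D(n,r)$. They place $n\pi_{\max}$ between constant multiples of $\log n/\log\log n$ and $\log^2n/\log\log n$. By Theorem~\ref{thm:dist}, neither is the true order.

\subsection{Sources of the methods}
We compare small neighbourhoods with Galton--Watson trees up to a multiplicative error, as in~\cite{RW,ABP}. The words ``tower'' and ``flag'' come from~\cite{ABP}, although our definitions differ. Counting distant pairs by factorial moments goes back to~\cite{Bol}. Lemma~\ref{lem:growth} uses Sellke's threshold construction for epidemics~\cite{Sel}, and Lemma~\ref{lem:crude} uses the annealed walks of~\cite{BCS}. The power law for the left tail of $W$, with its periodic factor, is classical~\cite{Dub,BB}. We include a short proof because we need uniformity in $r$.

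\section{Notation and preliminaries}\label{sec:prelim}

Throughout, $r=r(n)\ge2$ and $t=t(n)\ge1$ are arbitrary integer sequences, and $n$ is large. Implicit constants do not depend on $r$ or $t$ unless $r$ is declared fixed. We pass to subsequences whenever convenient. We call $r$ \emph{small} if $r\le(\log\log n)^2$, and we set
\[
\omega=\log^{30}n,\qquad N=\log^{100}n,\qquad \delta=(\log n)^{-1/2}.
\]
A quantity is $\negl$ if it is $O(n^{-A})$ for every fixed $A$. An event holds \emph{with overwhelming probability} (wop) if it fails with probability $\negl$. We write $(x)_j=x(x-1)\cdots(x-j+1)$ and $x\wedge y=\min(x,y)$. Chernoff bounds are used without further comment.

\subsection{Digraphs}
Let $d_k^-(v)$ and $d^-_{\le k}(v)$ count the vertices $u$ with $\dist(u,v)=k$ and with $\dist(u,v)\le k$. Put
\[
\sigma(v)=\min\{k:d_k^-(v)=0\text{ or }rd_k^-(v)\ge\omega\},\qquad B(v)=\{u:\dist(u,v)\le\sigma(v)\}.
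\]
The \emph{weight} of $v$ is $w(v)=r^{-\sigma(v)}d^-_{\sigma(v)}(v)$. Let $w_{\min}$ and $w_{\max}$ be the smallest and the largest positive weight. A vertex is \emph{alive} if it can be reached from at least $n/2$ vertices, and \emph{dead} otherwise.

\begin{fact}\label{fact:giant}
Whp, $V(D_0)$ is the set of alive vertices, every alive vertex can be reached from every vertex, and no edge leaves $D_0$.
\end{fact}

\begin{proof}
Grusho~\cite{Gru} proved that whp $D(n,2)$ has a strongly connected component with more than $n/2$ vertices which can be reached from every vertex. This property is preserved when edges are added, and it implies all three assertions.
\end{proof}

\subsection{Branching processes}\label{sub:bp}
We use the following standard facts~\cite[Chapter~I]{AN}. We have $\E W=1$, the function $F$ is continuous, and $\{W=0\}$ is almost surely the extinction event, which has probability $q$. Given extinction, $(Z_k)$ is a Poisson$(\gamma)$ Galton--Watson process. Call an individual \emph{immortal} if it has infinitely many descendants. The root has $\Po(r\lambda)$ immortal children. Given survival, the immortal individuals form a Galton--Watson process $(Z_k^*)$ in which there is always at least one child, and exactly one with probability $\gamma$.

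The number $q$ is the least fixed point of $x\mapsto e^{-r(1-x)}$. Since $r-1/r\ge2\log r$, we get $q\le r^{-2}$, and hence
\begin{equation}\label{eq:gamma}
q\le2e^{-r},\qquad e^{-r}\le\gamma\le1/r.
\end{equation}
Next, $\gamma p_h(1-\gamma p_h/2)\le p_{h+1}\le\gamma p_h$. So $\gamma^{-h}p_h$ decreases to a limit $\kappa\ge1-\sum_{h\ge0}\gamma^{h+1}/2\ge1-\gamma$, and
\begin{equation}\label{eq:theta}
p_h=(1+O(2^{-h}))\kappa\gamma^h,\qquad (1-\gamma)^2\le\theta=(1-\gamma)\kappa\le1.
\end{equation}

\begin{lemma}\label{lem:mgf}
The function $\Lambda(s)=\log\E e^{sW}$ is finite on $\mathbb R$. It satisfies $\Lambda(rs)=r(e^{\Lambda(s)}-1)$, and $\Lambda(s)\le s+s^2$ for $|s|\le1/4$. If $\Sigma_m$ is a sum of $m$ independent copies of $W$, then $\Pr(|\Sigma_m-m|\ge am)\le2e^{-a^2m/4}$ for $0\le a\le1/2$.
\end{lemma}

\begin{proof}
Let $\Lambda_k(s)=\log\E\exp(sr^{-k}Z_k)$. Then $\Lambda_0(s)=s$ and $\Lambda_{k+1}(s)=r(e^{\Lambda_k(s/r)}-1)$. Suppose that $\Lambda_k(s)\le s+s^2$ for $|s|\le1/4$. For such $s$, the number $y=s/r+s^2/r^2$ satisfies $|y|\le9|s|/(8r)<0.15$. Therefore $\Lambda_{k+1}(s)\le r(y+0.6y^2)\le s+2s^2/r\le s+s^2$. Fatou's lemma gives the bound on $\Lambda$, and the tail bound follows from Markov's inequality. The functional equation holds because $rW$ is a sum of $\Po(r)$ independent copies of $W$. It extends finiteness to all $s$.
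\end{proof}

Let $\sigma=\min\{k:Z_k=0\text{ or }rZ_k\ge\omega\}$ and $\hat w=r^{-\sigma}Z_\sigma$.

\begin{lemma}\label{lem:stop}
Wop, $\sum_{k\le\sigma}Z_k\le\log^{33}n$ and $W=(1+O(\log^{-4}n))\hat w$.
\end{lemma}

\begin{proof}
We have $\Pr(Z_k>0,W=0)\le\gamma^k$. Given survival, the inequality between arithmetic and harmonic means yields $\E(1/Z^*_{k+1}\mid Z_k^*)\le\E(1/Z_1^*)/Z_k^*\le3/(4Z_k^*)$. Thus
\begin{equation}\label{eq:harm}
\Pr(Z_k<m,\ W>0)\le m(3/4)^k.
\end{equation}
So wop $\sigma\le\log^2n$. For $1\le k\le\sigma$, the variable $Z_k$ is conditionally Poisson with mean less than $\omega$, so wop all these variables are at most $2\omega$. This proves the first claim. If $Z_\sigma=0$ then $W=0$. Otherwise, wop $Z_{\sigma+1}=(1+O(\log^{-4}n))rZ_\sigma$. Since $r^{\sigma+1}W$ is a sum of $Z_{\sigma+1}$ copies of $W$, Lemma~\ref{lem:mgf} gives the second claim.
\end{proof}

Let $\beta(x)$ be the probability that $W\le x$ and the root has at least two immortal children. Separating the case of exactly one immortal child gives
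\begin{equation}\label{eq:beta}
F(x)=\gamma F(rx)+\beta(x).
\end{equation}

\begin{lemma}\label{lem:left}
For $x>0$ and $h\ge0$ we have $F(r^{-h}x)\ge\gamma^hF(x)$. If $rF(x)\le1/2$, then also $F(r^{-h}x)\le\gamma^hF(x)e^{4rF(x)}$.
\end{lemma}

\begin{proof}
The lower bound follows from~\eqref{eq:beta}. If $W\le x/r$, then the martingale limit of each child of the root is at most $x$. So if $rF(x)\le1/2$, then
\[
\beta(x/r)\le q\sum_{m\ge2}\frac{(rF(x))^m}{m!}\le\gamma rF(x)^2.
\]
Hence $F(x/r)\le\gamma F(x)(1+rF(x))\le\frac34F(x)$. Now iterate.
\end{proof}

For fixed $r$, Lemma~\ref{lem:left} shows that the limit defining $Q$ is positive and is uniform on $[1,r]$. Thus $Q$ is continuous, $Q(rx)=Q(x)$, and
\begin{equation}\label{eq:Q}
F(x)=(1+o(1))\,Q(x)\,x^{1/\eta}\qquad\text{as }x\to0.
\end{equation}
When $r$ grows, the next lemma takes the place of the continuity of $Q$.

\begin{lemma}\label{lem:regular}
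If $r$ is small, then $F((1+\delta)x)=(1+o(1))F(x)$ uniformly in $x>0$.
\end{lemma}

\begin{proof}
Put $\ell=(\log n)^{1/20}$, so that $\delta=\ell^{-10}$. We first show that
\begin{equation}\label{eq:additive}
F((1+\delta)x)\le(1+o(1))F(x)+O(e^{-\ell}).
\end{equation}
Let $\tau=\inf\{k:Z_k\ge\ell^{12}\}$. By~\eqref{eq:harm}, outside an event of probability $O(e^{-\ell})$, survival implies that $\tau\le\ell^2$ and $Z_\tau\le2r\ell^{12}$. Condition on such a history up to time $\tau$, and put $a=rZ_\tau$ and $d=\lceil4\delta a\rceil\ge4\ell^2$. Then $r^{\tau+1}W$ is distributed as $\Sigma_J$, where $J$ is $\Po(a)$ and is independent of the partial sums $(\Sigma_m)$.

With probability $1-O(e^{-\ell})$ we have
\[
|J-a|\le\ell\sqrt a,\qquad 0<\Sigma_{J-d}\le2a,\qquad \Sigma_J-\Sigma_{J-d}\ge d/2,
\]
and then $\Sigma_J\ge(1+\delta)\Sigma_{J-d}$. For $|i-a|\le\ell\sqrt a$,
\[
\frac{\Pr(J=i)}{\Pr(J=i-d)}=\prod_{l=0}^{d-1}\frac a{i-l}=\exp\bigl(O(\delta\ell\sqrt a+\delta^2a)\bigr)=1+o(1).
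\]
Summing over $i$ gives $\Pr(\Sigma_J\le(1+\delta)y)\le(1+o(1))\Pr(0<\Sigma_J\le y)+O(e^{-\ell})$ for all $y$. This proves~\eqref{eq:additive}, and with it the lemma when $F(x)\ge e^{-\ell/2}$.

Otherwise, take the least $h$ for which $y=r^hx$ satisfies $F(y)\ge e^{-\ell/2}$. Then $F((1+\delta)y)\le\gamma^{-2}F(y/r)\le e^{2r-\ell/2}=o(1/r)$. By Lemma~\ref{lem:left} and the case already treated,
\[
F((1+\delta)x)\le(1+o(1))\gamma^hF((1+\delta)y)\le(1+o(1))\gamma^hF(y)\le(1+o(1))F(x).\qedhere
\]
\end{proof}

\section{Theorem~\ref{thm:main}: reduction to technical estimates}\label{sec:proof}

Call $v$ \emph{remote} if it is alive and $\dist(u,v)>t$ for some $u$. Call it \emph{strongly remote} if, in addition, $u$ can be chosen alive. Let $R$ and $R'$ be the numbers of remote and of strongly remote vertices, and put
\[
\eps_t=\frac{\log n}{s_t}.
\]
We prove the theorem assuming the next four statements. The first deals with dead vertices.

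\begin{lemma}\label{lem:dead}
Wop, the alive vertices are exactly those of positive weight. For each $v$, the probability that $v$ is dead and $d^-_{t+1}(v)>0$ is at most $2\gamma^{t+1}+\negl$.
\end{lemma}

For small $r$, the existence of a remote vertex is decided by the smallest weight.

\begin{proposition}\label{prop:towers}
If $r$ is small and $nF(\eps)=O(1)$, then $\Pr(w_{\min}>\eps)=e^{-\theta nF(\eps)}+o(1)$.
\end{proposition}

\begin{proposition}\label{prop:small}
Let $r$ be small.
\begin{enumerate}
\item[(i)] If $\eps\le\eps_t$ and $nF(\eps)=O(1)$, then $\Pr(w_{\min}\le\eps,\ R'=0)=o(1)$.
\item[(ii)] If $nF(\eps_t)=O(1)$, then $\Pr(w_{\min}>\eps_t,\ R>0)=o(1)$.
\end{enumerate}
\end{proposition}

For larger $r$ the weights need not decide the question, but remote vertices no longer cluster.

\begin{proposition}\label{prop:large}
If $(\log\log n)^2<r\le n^{0.6}$, then for every fixed $j\ge1$, both $\E(R)_j$ and $\E(R')_j$ equal $(1+o(1))\mu_t^j+o(1)$.
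\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}]
We first show that
\begin{equation}\label{eq:both}
\Pr(\diam(D)\le t)=e^{-\mu_t}+o(1)\quad\text{and}\quad\Pr(\diam(D_0)\le t)=e^{-\mu_t}+o(1).
\end{equation}
We may assume that $\mu_t$ converges in $[0,\infty]$ and that $r$ stays in one of the ranges below.

\emph{Remote vertices when $r\le n^{0.6}$.} We claim that $\Pr(R=0)$ and $\Pr(R'=0)$ are both $e^{-\mu_t}+o(1)$. If $r$ is not small, this follows from Proposition~\ref{prop:large}, by the method of moments when $\mu_t$ is bounded and by Chebyshev's inequality when $\mu_t\to\infty$.

Let $r$ be small. We have $f_t=1-o(1)$ on $(0,(1-\delta)\eps_t]$. Also $f_t\le e^{-\sqrt{\log n}}$ beyond $(1+\delta)\eps_t$, and $f_t\le n^{-3}$ beyond $r^2\eps_t$. Since $F(r^2\eps_t)\le e^{2r}F(\eps_t)$, Lemma~\ref{lem:regular} gives
\begin{equation}\label{eq:muF}
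\mu_t=(1+o(1))\,\theta nF(\eps_t)+o(1).
\end{equation}
If $\mu_t$ is bounded, the claim follows from Propositions~\ref{prop:towers} and~\ref{prop:small}. If $\mu_t\to\infty$, fix $A>0$ and choose $\eps\le\eps_t$ with $nF(\eps)=A$. The same propositions give $\Pr(R'=0)\le e^{-A/4}+o(1)$, and $A$ is arbitrary.

\emph{The diameter when $r\le n^{0.6}$.} On the event of Fact~\ref{fact:giant}, $\diam(D_0)>t$ if and only if $R'>0$. Likewise, $\diam(D)>t$ if and only if $R>0$ or some dead $v$ has $d_{t+1}^-(v)>0$. By Lemma~\ref{lem:dead}, it remains to check that $n\gamma^{t+1}\to0$ when $\mu_t$ is bounded.

In that case $nF(\eps_t)=O(1)$, because $f_t\ge1/2$ on $(0,\eps_t]$. Take the least $h\ge0$ with $r^h\eps_t\ge2$. Markov's inequality gives $F(2)\ge\lambda-1/2\ge1/4$, so $n\gamma^h\le4nF(\eps_t)=O(1)$. In particular $h\ge1$, and minimality gives $r^{t+1-h}\ge(n\log n)/4$. As $\gamma\le1/r$, we get $\gamma^{t+1-h}\to0$, as required.

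\emph{The diameter when $r>n^{0.6}$.} For $r\ge\lfloor n^{0.6}\rfloor$ all weights equal $1$, and wop $W=1+O(\log^{-4}n)$. So $\mu_t=o(1)$ for $t\ge2$. By the previous case and Lemma~\ref{lem:dead}, whp $D(n,\lfloor n^{0.6}\rfloor)$ is strongly connected with diameter at most $2$. The same then holds for all larger $r$, which leaves only $t=1$.

We have $\Pr(\diam(D)\le1)=(1-a)^n+o(1)$, where $a$ is the probability that a given vertex misses some other vertex with all of its edges. If $1.5\,n\log n\le r\le3n\log n$, then $a=(1+o(1))ne^{-r/n}$ by Bonferroni's inequalities, while $\mu_1=(1+o(1))n^2e^{-r/n}$. This gives~\eqref{eq:both}. Below this range $\mu_1\to\infty$, and above it $\mu_1\to0$. There~\eqref{eq:both} follows because $a$ is monotone in $r$.

\emph{The corollary.} Part (i) follows from~\eqref{eq:both}, \eqref{eq:muF} and~\eqref{eq:Q}, because $Q(\eps_t)=Q((r-1)n\log n)$ and $n\eps_t^{1/\eta}=(1-1/r)^{1/\eta}\gamma^{t-m_n}$. (If $\eps_t$ stays away from zero, both sides tend to zero.)

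For (ii) we may assume $r\le n^{0.6}$. Let $g_t(w)=(1\wedge ne^{-s_tw})\mathbf 1_{\{w>0\}}$. Then $f_t\le g_t\le2f_t$, $g_{t+1}(w)=g_t(rw)$, and $g_t(x+y)\le g_t(x)g_t(y)$ for $x,y>0$. Decomposing $rW$ over the immortal children of the root, we get
\[
\E g_{t+1}(W)\le q\bigl(e^{r\E g_t(W)}-1\bigr)\le2\gamma\,\E g_t(W)\qquad\text{whenever }r\E g_t(W)\le1.
\]
Let $t_n$ be the least $t\ge1$ with $\mu_t\le\gamma^{-1/2}\wedge\log n$. Then $\mu_{t_n+1}\le4\gamma^{1/2}\to0$, and $\mu_{t_n-1}\to\infty$ unless $t_n=1$. This proves (ii).

Finally, whp $\diam(D_0)\le\diam(D)$, so~\eqref{eq:both} gives $\Pr(\diam(D_0)\le t<\diam(D))=o(1)$ uniformly in $t$. Along a subsequence, $r$ is constant or tends to infinity. In both cases $\diam(D_0)$ is tight around a deterministic sequence, and summing over a bounded window of values of $t$ shows that whp the two diameters agree.
\end{proof}

\section{Exploration and conditioning}\label{sec:explore}

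An \emph{exploration} maintains a set $K$ of \emph{known} vertices and a subset $I\subset K$ of \emph{processed} vertices, both initially empty. An edge $(u,i)$ is \emph{hidden} until its head has been revealed. There are three kinds of step.
\begin{itemize}
\item A \emph{root step} adds a specified unknown vertex to $K$.
\item An \emph{in-step} at $x\in K\setminus I$ reveals, for every unknown $u$, the first edge of $u$ with head $x$, if there is one. The tails of these edges are the \emph{children} of $x$. They become known, and $x$ becomes processed.
\item An \emph{out-step} reveals the head of a hidden edge with known tail, and this head becomes known. The step is a \emph{collision} if the head was known already.
\end{itemize}
A \emph{stray edge} is a hidden edge whose tail and head are both known. If there are no stray edges, then all edges into processed vertices have been revealed.

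In the \emph{ideal} exploration, in-steps produce independent $\Po(r)$ numbers of new vertices, and every out-step produces a new vertex. The \emph{outcome} of a collision-free sequence of steps is the sequence of numbers of children. Our rules for choosing steps depend only on the outcome so far, with siblings ordered by their labels. They therefore make sense in both settings.

\begin{lemma}\label{lem:explore}
Condition on the history of an exploration with $|K|\le N$.
\begin{enumerate}
\item[(a)] The heads of hidden edges are independent. Each is uniform on a set containing $[n]\setminus I$, and this set equals $[n]\setminus I$ if the tail is unknown. The probability of at least $m$ stray edges is at most $(2rN^2/n)^m$.
\item[(b)] Let $r<\omega$, and continue the exploration by some rule. Every outcome which ends with $|K|\le N$ has probability $1+O(N^3/n)$ times its ideal probability.
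\item[(c)] If in \textup{(b)} the ideal exploration wop ends with $|K|\le N/2$, then wop the real one ends or has a collision before $|K|$ exceeds $N/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
A history imposes a separate condition on each variable $L_{u,i}$. For a hidden edge, the condition is that the head avoids certain processed vertices, and all of them if the tail is unknown. There are at most $rN$ edges with known tail, and each is stray with probability at most $2N/n$. This proves (a).

By (a), an out-step is a collision with probability $O(N/n)$, and an in-step produces
\[
\Bin\Bigl(n-|K|,\ 1-\bigl(1-\tfrac1{n-|I|}\bigr)^r\Bigr)
\]
children. This variable takes each value $m\le N$ with probability $(1+O(N^2/n))e^{-r}r^m/m!$. Multiplying over at most $2N$ steps gives (b). For (c), stop when $|K|$ first exceeds $N/2$. Wop no step has produced more than $N/2$ children, so (b) applies to the stopped outcomes.
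\end{proof}

We sometimes reveal all stray edges after an exploration. This does not affect edges with unknown tail. It leaves the other hidden edges with known tail independent and uniform on $[n]\setminus K$.

To \emph{grow a tree} from $x\in K\setminus I$, perform in-steps at $x$ and its descendants, one generation at a time. Stop at the first generation $S$ which is empty or satisfies $r|S|\ge\omega$, and leave $S$ unprocessed. If $S$ is generation $k$, the tree has \emph{depth} $k$ and \emph{weight} $r^{-k}|S|$. For $r\ge\omega$ no step is taken and the weight is $1$. In the ideal exploration, the weights of successive trees are independent copies of $\hat w$.

The tree grown from $v$ at the start of an exploration has vertex set $B(v)$ and weight $w(v)$. By Lemmas~\ref{lem:stop} and~\ref{lem:explore}, wop $|B(v)|\le\log^{33}n$ for all $v$, and uniformly over Borel sets $E$,
\begin{equation}\label{eq:transfer}
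\Pr(w(v)\in E)=(1+o(1))\Pr(\hat w\in E)+\negl.
\end{equation}
For small $r$, Lemmas~\ref{lem:stop} and~\ref{lem:regular} then give, uniformly in $x$,
\begin{equation}\label{eq:wF}
\Pr(0<w(v)\le x)=(1+o(1))F(x)+\negl.
\end{equation}

\section{In-neighbourhoods: growth estimates}\label{sec:growth}

Condition on a history with $|K|\le N$. Suppose that it contains a non-empty family of disjoint trees, indexed by $i\in A$. Tree $i$ has root $v_i$, depth $\sigma_i$, weight $w_i>0$, and a last generation $S_i$ which is still unprocessed.

Let $C_k=C_k(A)$ be the set of vertices that have, for some $i\in A$, a path of length at most $k-\sigma_i$ to $S_i$ on which every vertex but the last is unknown. Each vertex of $C_k$ is within distance $k$ of some $v_i$. Put
\[
x_k=x_k(A)=-\log\Bigl(1-\frac{|C_k|}{n-|I|}\Bigr),\qquad a_k=\sum_{i\in A:\,\sigma_i\le k}|S_i|,\qquad w_A=\sum_{i\in A}w_i.
\]
Define $\xi_{-1}=0$ and $\xi_{k+1}=r\xi_k+a_{k+1}/n$. Summing geometric series shows that
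\begin{equation}\label{eq:xi}
\xi_k=s_kw_A+O(N/n)\qquad\text{and}\qquad r\xi_{k-1}=s_kw_A+O(N/n).
\end{equation}

\begin{lemma}\label{lem:growth}
Let $x^*=0.7\log n$. Wop, $x_k\wedge x^*=(1+O(\log^{-5}n))(\xi_k\wedge x^*)$ for all $k\ge0$. Consequently, wop $|C_k|\ge n/2$ for all large $k$, and for all $k\ge1$,
\begin{align}
rx_{k-1}&\ge\min(s_kw_A,\ 0.7\,r\log n,\ \log^2n)-o(1),\label{eq:lower}\\
rx_{k-1}&=s_kw_A+o(1)\qquad\text{if }s_kw_A\le\min(0.6\,r\log n,\ \log^2n).\label{eq:sharp}
\end{align}
\end{lemma}

\begin{proof}
Write $n'=n-|K|$ and $n''=n-|I|$, and note that $C_{-1}=\emptyset$. An unknown vertex lies in $C_{k+1}$ exactly when it has an edge into $C_k$. Given $C_0,\dots,C_k$, the unknown vertices outside $C_k$ have independent heads, uniform on $[n]\setminus(I\cup C_{k-1})$. So each of them stays outside $C_{k+1}$ independently with probability $e^{-r(x_k-x_{k-1})}$.

By lack of memory, we may therefore generate the process from independent standard exponential variables $E_u$, placing the unknown vertex $u$ in $C_{k+1}$ when $E_u\le rx_k$. Let
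\[
Y(z)=-\log\bigl(\#\{u:E_u>z\}/n'\bigr).
\]
For $z\in[\omega/n,\,0.75\log n]$, both $\#\{u:E_u\le z\}$ and $\#\{u:E_u>z\}$ are binomial with mean at least $\omega/3$. So wop $Y(z)=(1+O(\log^{-6}n))z$. By monotonicity and a union bound over a geometric grid, wop this holds for all such $z$ at once. We work on this event. Note that $rx_k$ is either $0$ or at least $\omega/n$, because $r|S_i|\ge\omega$.

Put $y=Y(rx_k)$ and $c=n''-n'-a_{k+1}\in[0,N]$. Then $n''e^{-x_{k+1}}=n'e^{-y}+c$. If $rx_k>0.75\log n$, this gives $x_{k+1}\ge x^*$. Otherwise $y\le0.76\log n$, and
\[
e^{y-x_{k+1}}=1-\frac{a_{k+1}}{n''}+\frac{c(e^y-1)}{n''}=1-\frac{a_{k+1}}{n''}+O(yn^{-0.2}),
\]
so $x_{k+1}=(1+O(n^{-0.1}))(y+a_{k+1}/n)$. In both cases,
\[
x_{k+1}\wedge x^*=(1+O(\log^{-6}n))\Bigl(\bigl(r(x_k\wedge x^*)+a_{k+1}/n\bigr)\wedge x^*\Bigr).
\]
The sequences $x_k$ and $\xi_k$ become positive at the same time, and $\xi_k$ exceeds $x^*$ within $O(\log n)$ further steps. Up to then, the first claim follows by induction. After that it persists, since both sequences are non-decreasing. The other claims follow from~\eqref{eq:xi}.
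\end{proof}

Apply the lemma to the tree grown from $v$ at the start of an exploration. If $w(v)>0$, then $d^-_{\le k}(v)=|C_k|+O(N)$. So wop, for all $v$ with $w(v)>0$ and all $k\ge0$,
\begin{equation}\label{eq:ball}
d^-_{\le k}(v)\wedge n^{3/4}=(1+O(\log^{-5}n))\bigl(ns_kw(v)\wedge n^{3/4}\bigr)+O(N).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:dead}]
By Lemma~\ref{lem:growth}, wop every vertex of positive weight is alive. If $w(v)=0$, then only vertices of $B(v)$ can reach $v$. This proves the first claim, and it also shows that
\begin{equation}\label{eq:gap}
\text{wop, every dead vertex can be reached from at most $\log^{33}n$ vertices.}
\end{equation}
The second claim follows from Lemma~\ref{lem:explore} and the bound $\Pr(Z_{t+1}>0,W=0)\le\gamma^{t+1}$.
\end{proof}

To study distances from unknown vertices $u_1,\dots,u_m$, we \emph{set them aside}. This means that we make them known by root steps, and only then define the sets $C_k$. Let $\cG$ be the $\sigma$-field generated by the edges whose tails are still unknown. The sets $C_k$ are $\cG$-measurable, and the edges of $u_1,\dots,u_m$ are independent of $\cG$. Given $\cG$, the vertex $u_a$ has no edge into $C_{k-1}(A)$ with probability $\exp(-rx_{k-1}(A))$.

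Let $\cD_a\in\cG$ be the event that fewer than $n/2$ vertices can reach $u_a$ along edges with unknown tails. If $u_a$ is dead, then $\cD_a$ occurs.

\begin{lemma}\label{lem:aside}
Suppose that $|K|\le N/3$ and $m$ is fixed. Then $\Pr(\bigcap_{a\in J}\cD_a)\le q^{|J|}+o(1)$ for every $J\subset[m]$.
\end{lemma}

\begin{proof}
Grow trees from the vertices $u_a$, $a\in J$, one after another. All have weight zero with probability at most $q^{|J|}+o(1)$. If the tree of $u_a$ has positive weight, then wop $\cD_a$ fails, by Lemma~\ref{lem:growth}.
\end{proof}

\section{Towers and the Smallest Weight}\label{sec:towers}

In this section $r$ is small, and we prove Proposition~\ref{prop:towers}. If $nF(\eps)\to0$, the proposition follows from~\eqref{eq:wF}. So assume that $nF(\eps)$ has a positive finite limit.

Let $h_0$ be the largest integer with $F(r^{h_0}\eps)\le1/\log n$. By Lemma~\ref{lem:left}, $F(r^{h_0}\eps)\ge\gamma/\log n$ and $F(\eps)=(1+o(1))\gamma^{h_0}F(r^{h_0}\eps)$. With~\eqref{eq:gamma}, this gives
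\begin{equation}\label{eq:hzero}
\gamma^{h_0}=n^{-1+o(1)},\qquad r^{h_0}\le n^{1+o(1)},\qquad h_0\to\infty.
\end{equation}
Let $\hat\beta(E)$ be the probability that $\hat w\in E$ and the root has at least two immortal children. By Lemma~\ref{lem:stop}, $\hat\beta((0,x])$ lies between $\beta(x/(1+\delta))$ and $\beta((1+\delta)x)$, up to $\negl$. By~\eqref{eq:beta}, the sum $\sum_{h=h_0}^{2h_0}\gamma^h\beta(r^hx)$ telescopes to $\gamma^{h_0}F(r^{h_0}x)+O(\gamma^{2h_0})$. So Lemma~\ref{lem:regular} yields
\begin{equation}\label{eq:sumone}
\sum_{h=h_0}^{2h_0}\gamma^h\hat\beta((0,r^h\eps])=(1+o(1))F(\eps).
\end{equation}
Put $J_{h_0}=(0,r^{h_0}\eps]$, and $J_h=(r^{h-1}\eps,r^h\eps]$ for $h>h_0$. Summation by parts and~\eqref{eq:theta} give
\begin{equation}\label{eq:sumtwo}
\sum_{h=h_0}^{2h_0}p_h\,\hat\beta(J_h)=(1+o(1))\,\theta F(\eps).
\end{equation}

An edge is \emph{live} if its tail is alive. A \emph{base} is a vertex that is the head of at least two live edges. A \emph{tower} of height $h$ over a base $b$ is a walk $b=y_0,y_1,\dots,y_h$ whose $i$th edge is the only live edge with head $y_i$, for each $1\le i\le h$. Its \emph{top} is $y_h$. The indices of its edges form a word in $[r]^h$, and we order such words lexicographically.

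Starting from $y_i$ and following live edges backwards until a base is met, we recover $i$, $b$ and the first $i$ edges. Hence a tower is a path, it is determined by its top, and towers over different bases are disjoint.

Call a base $b$ a \emph{flag} if, for some $h\in[h_0,2h_0]$, we have $w(b)\in J_h$ and there is a tower of height $h$ over $b$. Let $X$ be the number of flags. Let $Y$ be the number of towers whose height $h$ lies in $[h_0,2h_0]$ and whose base $b$ satisfies $0<w(b)\le r^h\eps$. An initial segment of a tower is a tower, so $X>0$ if and only if $Y>0$.

\begin{lemma}\label{lem:flags}
For fixed $j\ge1$ we have $\E(X)_j=(\theta nF(\eps))^j+o(1)$. Also, $\E Y=nF(\eps)+o(1)$.
\end{lemma}

\begin{proof}
Consider bond percolation with parameter $q$ on the rooted $r$-ary tree. For a word $a\in[r]^h$, let $\rho(a)$ be the probability that $a$ is the first open path of length $h$ from the root, given that it is open. Then
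\begin{equation}\label{eq:rho}
\sum_{a\in[r]^h}q^h\rho(a)=p_h.
\end{equation}
Fix distinct vertices $b_1,\dots,b_j$, heights $h_i\in[h_0,2h_0]$ and words $a_i\in[r]^{h_i}$. Put $H=\sum_ih_i=O(\log n)$. Let $\cE$ be the event that, for each $i$, the vertex $b_i$ is a base, $w(b_i)\in J_{h_i}$, and $a_i$ describes the first tower of height $h_i$ over $b_i$. We claim that, uniformly in these choices,
\begin{equation}\label{eq:E}
\Pr(\cE)=(1+o(1))\,q^H\Bigl(\prod_{i=1}^j\rho(a_i)\hat\beta(J_{h_i})+O(n^{-1/2})\Bigr)+\negl.
\end{equation}
We explore in three stages.

\emph{Stage 1.} Make the $b_i$ known, and follow the word $a_i$ from $b_i$ by out-steps. With probability $1-o(1)$ there is no collision. If there is one, then $\cE$ fails.

\emph{Stage 2.} Perform in-steps at the $H$ vertices found by these out-steps, and at all their descendants. The stage \emph{succeeds} if it ends with $|K|\le N/4$, and it is abandoned as soon as $|K|>N/4$. Ideally, the $H$ trees all die out with probability $q^H$, and given this their expected total size is at most $2H$. By Lemma~\ref{lem:explore}(b), the stage succeeds with probability $(1+o(1))q^H$.

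On $\cE$, the children of the $H$ vertices are dead. Wop all in-degrees are at most $\log^2n$. Together with~\eqref{eq:gap}, this shows that the probability that $\cE$ occurs and the stage does not succeed is $\negl$.

\emph{Stage 3.} Condition on a successful Stage 2. Grow a tree from each $b_i$, and then grow a tree from each vertex in its last generation. \emph{Mark} a child of $b_i$ if one of the latter trees is rooted in its subtree and has positive weight.

To \emph{test} an edge, perform an out-step along it and grow a tree from its head. The edge \emph{passes} if this tree has weight zero. For each edge of the paths from Stage 1, test all edges with the same tail and a smaller index. Whenever an edge passes and its head is fewer than $h_i$ steps from the corresponding $b_i$, test all $r$ edges of that head.

Consider the ideal version of this stage. By Lemma~\ref{lem:stop}, wop the marked children are the immortal ones, and tests pass independently with probability $q+\negl$. The number of tests is at most $rH$ plus $r$ times the number of passes. As $rq\le1/2$, wop there are at most $\log^3n$ tests, and so wop the stage ends with $|K|\le N/2$. Let $\cE'$ be the event that, for each $i$, the tree of $b_i$ has weight in $J_{h_i}$, at least two children of $b_i$ are marked, and no edge that passes ends $h_i$ steps from $b_i$. The ideal probability of $\cE'$ is $\prod_i\rho(a_i)\hat\beta(J_{h_i})+\negl$. By Lemma~\ref{lem:explore}, its real probability differs from this by $O(n^{-1/2})$.

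By Lemmas~\ref{lem:explore} and~\ref{lem:growth}, with conditional probability $1-O(n^{-1/2})$ the following all hold: there is no collision, $|K|\le N/2$, there is no stray edge at the end, and the last generation of each tree of positive weight can be reached from at least $n/2$ vertices. Suppose this happens and the event in~\eqref{eq:gap} holds. Then the vertices found in Stage 2 are dead, and so are the non-root vertices of trees of weight zero. The root of each tree of positive weight has an alive child. Hence the marked children of $b_i$ are exactly its alive children, and its tree has weight $w(b_i)$. If $b_i$ is a base, then $a_i$ describes a tower, and a tested edge passes exactly when it is the only live edge into its head. So $\cE$ occurs if and only if $\cE'$ does. This proves~\eqref{eq:E}.

Each flag corresponds to exactly one height and one word. We sum~\eqref{eq:E} over all choices, of which there are $n^{O(1)}$ by~\eqref{eq:hzero}. By~\eqref{eq:rho} and~\eqref{eq:sumtwo}, the main terms contribute $(\theta nF(\eps))^j+o(1)$. The errors contribute $O(n^{-1/2}(n\gamma^{h_0})^j)+\negl=o(1)$.

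For $\E Y$, take $j=1$, omit the tests, and replace $J_h$ by $(0,r^h\eps]$. The factor $\rho(a)$ disappears, and~\eqref{eq:sumone} gives the result.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:towers}]
By Lemma~\ref{lem:flags} and the method of moments,
\[
\Pr(Y=0)=\Pr(X=0)=e^{-\theta nF(\eps)}+o(1).
\]
Let $v$ be the top of a tower of height $h\le2h_0$ over $b$. A path to $v$ either starts on the tower, or contains the whole tower, or enters the tower from a dead vertex. So wop, for all such towers and all $k\ge0$,
\[
0\le d^-_{\le k+h}(v)-d^-_{\le k}(b)\le N.
\]
Choose $k$ with $ns_kw(b)\in[\sqrt n,r\sqrt n)$, and apply~\eqref{eq:ball} to $b$ and to $v$. This gives $w(v)=(1+O(\log^{-5}n))r^{-h}w(b)$.

Let $V(x)$ be the number of vertices with weight in $(0,x]$. Distinct towers have distinct tops, so wop $Y\le V((1+\delta)\eps)$. Trivially $V(\eps)\le V((1+\delta)\eps)$. All three counts are at most $n$, and all have mean $nF(\eps)+o(1)$, by Lemma~\ref{lem:flags}, \eqref{eq:wF} and Lemma~\ref{lem:regular}. Hence whp they are equal. Since $V(\eps)=0$ means $w_{\min}>\eps$, the proposition follows.
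\end{proof}

\section{Remote Vertices}\label{sec:remote}

\subsection{Small out-degree}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
Condition on the tree grown from $v$, and suppose that $w=w(v)>0$ and $|B(v)|\le\log^{33}n$. For $k\ge1$, let $X_k$ count the vertices $u\notin B(v)$ with $\dist(u,v)>k$.

Set aside distinct vertices $u_1,\dots,u_m\notin B(v)$. They are all counted by $X_k$ if and only if none of them has an edge into $C_{k-1}$. Indeed, if some $u_a$ has a path of length at most $k$ to $v$, then the last of $u_1,\dots,u_m$ visited before the path enters $B(v)$ has such an edge. Therefore
\begin{equation}\label{eq:exact}
\Pr(u_1,\dots,u_m\text{ are counted by }X_k\mid\cG)=e^{-mrx_{k-1}}.
\end{equation}

(i) Suppose that $w\le(1-\delta)\eps_t$. Then $\nu=ne^{-s_tw}\ge e^{\sqrt{\log n}}$. By~\eqref{eq:sharp} and~\eqref{eq:exact}, $\E(X_t)_m=(1+o(1))\nu^m$ for each fixed $m$, so whp $X_t>\nu/2$. Let $X^\dagger$ be the number of dead vertices counted by $X_t$. By Lemma~\ref{lem:aside}, $\E(X^\dagger)_m\le(q^m+o(1))\nu^m$. As $q\le1/4$, we get $\Pr(X^\dagger\ge\nu/2)\le2^{-m}+o(1)$ for every $m$. So $v$ is strongly remote with conditional probability $1-o(1)$, uniformly over the trees considered.

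By~\eqref{eq:wF} and Lemma~\ref{lem:regular}, the expected number of vertices with weight in $(0,(1-\delta)\eps]$ is $O(1)$, and the expected number with weight in $((1-\delta)\eps,\eps]$ is $o(1)$. This proves (i).

(ii) By~\eqref{eq:lower} and~\eqref{eq:exact},
\begin{equation}\label{eq:upperX}
\E(X_k)_m\le(1+o(1))\,n^m\exp\bigl(-m\min(s_kw,\,1.4\log n)\bigr).
\end{equation}
If $s_kw>\log n$, then $k>\sigma(v)$, so $X_k$ counts all vertices at distance more than $k$ from $v$. We divide the weights above $\eps_t$ into three ranges.

The expected number of vertices with weight in $(\eps_t,(1+\delta)\eps_t]$ is $o(1)$.

The expected number with weight in $((1+\delta)\eps_t,r^3\eps_t]$ is $O(\gamma^{-3})=O(e^{3r})$. By~\eqref{eq:upperX}, each of them is remote with conditional probability $O(e^{-\sqrt{\log n}})$, so whp none is.

If $w>r^3\eps_t$, then $s_{t-2}w>2\log n$, and~\eqref{eq:upperX} gives $\Pr(X_{t-2}\ge3)=O(n^{-1.2})$. On the event of Fact~\ref{fact:giant}, a remote vertex has vertices at distances $t-1$, $t$ and $t+1$, so $X_{t-2}\ge3$. A union bound over $v$ finishes the proof.
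\end{proof}

\subsection{Large out-degree}
Now let $(\log\log n)^2<r\le n^{0.6}$. We need a form of the method of moments with multiplicative error.

\begin{lemma}\label{lem:moments}
Fix $j$. Let $X_1,\dots,X_j$ be non-negative integer random variables and let $\nu_1,\dots,\nu_j>0$, all depending on $n$. Suppose that $\E\prod_i(X_i)_{m_i}=(1+o(1))\prod_i\nu_i^{m_i}$ for all fixed $m_1,\dots,m_j\ge0$. Then $\Pr(X_i>0\text{ for all }i)=(1+o(1))\prod_i(1-e^{-\nu_i})$.
\end{lemma}

\begin{proof}
We may assume that each $\nu_i$ converges in $[0,\infty]$. Let $J=\{i:\nu_i\to0\}$ and $Y=\prod_{i\in J}X_i$. Let $\tilde\Pr$ be the measure with density $Y/\E Y$. For $i\in J$ we have $X_i\ge1$ under $\tilde\Pr$, and $\tilde\E(X_i-1)=(1+o(1))\nu_i\to0$. So $\tilde\Pr(Y=1)\to1$. The variables $X_i$, $i\notin J$, still satisfy the moment hypothesis under $\tilde\Pr$. Those with bounded $\nu_i$ converge to independent Poisson variables, and the others tend to infinity by Chebyshev's inequality. The probability in question equals $\E Y\cdot\tilde\E\bigl(Y^{-1}\mathbf 1\{X_i>0\text{ for all }i\notin J\}\bigr)$, and the lemma follows.
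\end{proof}

Fix distinct vertices $v_1,\dots,v_j$. Make them all known, grow a tree from each in turn, and reveal the stray edges. Use the notation $w_i,\sigma_i,S_i$ of Section~\ref{sec:growth}, and put $A_0=\{i:w_i>0\}$. Call the history \emph{good} if $|K|\le j\log^{33}n$ and there are at most $\sqrt r$ stray edges. By Lemma~\ref{lem:explore}, the history is good wop.

\begin{lemma}\label{lem:joint}
The following hold conditionally on a good history, uniformly in that history.
\begin{enumerate}
\item[(i)] All $v_i$ with $i\in A_0$ are remote with probability $O\bigl(\prod_{i\in A_0}f_t(w_i)+n^{-j-1}\bigr)$.
\item[(ii)] If $A_0=[j]$ and there are no stray edges, then all $v_i$ are remote with probability $(1+o(1))\prod_if_t(w_i)+O(n^{-j-1})$. The same is true with ``strongly remote'' in place of ``remote''.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i\in A_0$, let $X_i$ count the vertices $u$ with $\dist(u,v_i)>t$, and let $X_i'$ count the alive ones among them. Put $\nu_i=ne^{-s_tw_i}$. Wop each such $v_i$ is alive. Throughout, $K$ denotes the known set of the given history.

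\emph{Upper bounds.} Take a bounded number of distinct vertices $u_a$ and non-empty sets $A_a\subset A_0$. Set aside those $u_a$ that are not in $K$. If $\dist(u_a,v_i)>t$ for all $i\in A_a$, then no hidden edge of $u_a$ enters $C_{t-1}(A_a)$. Given $\cG$, the latter events are independent. For $u_a\notin K$ the probability is $\exp(-rx_{t-1}(A_a))$. A vertex $u_a\in K$ has at least $r-2\sqrt r$ hidden edges, each uniform on $[n]\setminus K$. So for such a vertex the probability is at most
\[
(1+2N/n)^r\exp\bigl(-(1-2/\sqrt r)\,rx_{t-1}(A_a)\bigr),
\]
and the first factor is $1+o(1)$.

If $s_tw_i>(j+3)\log n$ for some $i$, then these bounds and~\eqref{eq:lower} give $\E X_i\le n^{-j-1}$. Also $f_t(w_i)\le n^{-j-2}$, so the lemma holds in this case. From now on assume that $s_tw_i\le(j+3)\log n$ for all $i$. By~\eqref{eq:sharp}, wop
\begin{equation}\label{eq:allA}
rx_{t-1}(A)=s_tw_A+o(1)=O(\log n)\qquad\text{for all non-empty }A\subset A_0.
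\end{equation}

Fix integers $m_i\ge0$ for $i\in A_0$, with sum $m$, and let $\Pi=\prod_i(\nu_i/n)^{m_i}\ge n^{-O(1)}$. Expand $\E\prod_i(X_i)_{m_i}$ as a sum over $m$-tuples of vertices. A tuple of distinct vertices outside $K$ contributes at most $(1+o(1))\Pi$. There are $O(Nn^{m-1})$ other tuples. Each contributes at most $n^{o(1)}\Pi$, as we see by collecting the targets of a repeated vertex $u_a$ into one set $A_a$. Hence
\begin{equation}\label{eq:momup}
\E\prod_i(X_i)_{m_i}\le(1+o(1))\prod_i\nu_i^{m_i}.
\end{equation}
Taking $m_i=1$ if $\nu_i\le1$, and $m_i=0$ otherwise, proves (i).

\emph{Lower bounds.} Assume the hypotheses of (ii). Set aside distinct vertices $u_1,\dots,u_m\notin K$, and give $u_a$ a target $i(a)$, using each target $i$ exactly $m_i$ times. Let $\cB$ be the event that no $u_a$ has an edge into $C_{t-1}(\{i(a)\})$. On~\eqref{eq:allA} we have $\Pr(\cB\mid\cG)=(1+o(1))\Pi$. Since $q\to0$, Lemma~\ref{lem:aside} shows that $\cB$ occurs together with some dead $u_a$ with probability $o(\Pi)$.

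Suppose that $\cB$ occurs and yet $\dist(u_a,v_i)\le t$, where $i=i(a)$. There are no stray edges, so a shortest path ends with $\sigma_i$ tree edges. These are preceded by a path from $u_a$ to $S_i$ of length at most $t-\sigma_i$. By $\cB$, that path has an interior vertex in $K'=K\cup\{u_1,\dots,u_m\}$. It therefore contains two edge-disjoint paths of positive length with no interior vertex in $K'$: one from $u_a$ to $K'$, and one from $K'$ to $S_i$. All their edges are hidden, because revealed edges have tail in $K$ and a processed head.

We have $|S_i|r^{t-\sigma_i}=r^tw_i\le ns_tw_i=O(n\log n)$, and in particular $t-\sigma_i\le O(\log n)$. So the expected number of such pairs of paths is at most
\[
N^2|S_i|\sum_{\substack{l_1,l_2\ge1\\ l_1+l_2\le t-\sigma_i}}\frac{r^{l_1+l_2}\,n^{l_1+l_2-2}}{(n-N)^{l_1+l_2}}\le n^{-1+o(1)}.
\]
Such a pair uses at most two edges of $u_1,\dots,u_m$. On~\eqref{eq:allA}, the other edges of these vertices meet the requirements of $\cB$ with conditional probability at most $e^{O((\log n)/r)}(1+o(1))\Pi=n^{o(1)}\Pi$. So the probability that $\cB$ occurs and some $u_a$ is within distance $t$ of its target is at most $n^{-1+o(1)}\Pi$.

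It follows that $\E\prod_i(X_i')_{m_i}\ge(1-o(1))\prod_i\nu_i^{m_i}$. In view of~\eqref{eq:momup} and $X'_i\le X_i$, Lemma~\ref{lem:moments} applies to both $(X_i)$ and $(X_i')$. Since $f_t(w_i)=1-e^{-\nu_i}$, this proves (ii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:large}]
Let $\phi=\E f_t(\hat w)$. Changing $w$ by a factor $1+O(\log^{-4}n)$ changes $f_t(w)$ by a factor $1+o(1)$ if $s_tw\le\log^2n$. Otherwise both values are $\negl$. As $\theta\to1$, Lemma~\ref{lem:stop} gives $n\phi=(1+o(1))\mu_t+o(1)$.

We average Lemma~\ref{lem:joint} over the history, using Lemma~\ref{lem:explore}. Given the trees, there is a stray edge with probability $o(1)$. So the histories with $A_0=[j]$ contribute $(1+o(1))\phi^j+O(n^{-j-1})$ to the probability that all $v_i$ are remote, and likewise to the probability that all are strongly remote.

If $d\ge1$ of the trees have weight zero, then their roots can be alive only if a stray edge ends in each of these trees. Such histories contribute
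\[
O\bigl((2qrN^2/n)^d\phi^{j-d}+n^{-j-1}\bigr).
\]
Here $qrN^2\le2re^{-r}\log^{200}n=o(1)$, because $r>(\log\log n)^2$. Multiplying by $(n)_j$ completes the proof.
\end{proof}

\section{The Stationary Distribution}\label{sec:stat}

In this section $r$ is fixed, and $\pi$ is extended by zero outside $D_0$. Let $(X_s)_{s\ge0}$ be the simple random walk on $D$. Given $D$, we write $\mathbf P_x$, $\mathbf P_\pi$ and $\mathbf P$ for its law when started from $x$, from $\pi$, and from a uniform vertex. Put $\alpha_s=\mathbf P(X_s\in\cdot)$, $T=\lceil\log^3n\rceil$ and $M=\log^9n$.

We use the following case of~\cite[Theorem 1.1]{CCPQ}. Consider the directed configuration model with all out-degrees equal to $r$ and with in-degrees satisfying $\sum_v(d_v^-)^3\le Cn$ for a constant $C$. Then whp the walk has a unique stationary distribution, and its total variation distance from that distribution at time $\lfloor2\log_rn\rfloor$, maximized over the starting vertex, tends to zero in probability.

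Given its in-degrees, $D$ is such a configuration model, and $\E\sum_v(d_v^-)^3=O(n)$. Markov's inequality and the submultiplicativity of the distance to equilibrium therefore show that whp
\begin{equation}\label{eq:mix}
\|\alpha_T-\pi\|_{\mathrm{TV}}\le n^{-2}.
\end{equation}

\subsection{Comparing \texorpdfstring{$\pi$}{pi} with the weights}

\begin{lemma}\label{lem:crude}
For $n/2\le m\le n$, the walk on $D(m,r)$ wop satisfies $\alpha_s(v)\le M/n$ for all $v$ and all $s\le T+1$.
\end{lemma}

\begin{proof}
Let $k=\lceil\log^2n\rceil$. Then $\E\,\alpha_s(v)^k$ is the probability that $k$ independent walks all end at $v$. Run the walks one after another, revealing edges as they are used. To end at $v$, a walk must hit the set consisting of $v$ and the vertices visited by earlier walks. This set has at most $k(T+2)$ elements, and the first hit occurs at time zero or along a newly revealed edge. Hence $\E\,\alpha_s(v)^k\le(k(T+2)^2/m)^k$. Now apply Markov's inequality and a union bound.
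\end{proof}

\begin{proposition}\label{prop:pi}
Whp, uniformly over $v\in V(D_0)$,
\[
(1-o(1))w(v)\le n\pi(v)\le(3+o(1))w(v),
\]
and $n\pi(v)=(1+o(1))w(v)$ whenever the tree grown from $v$ has no stray edge.
\end{proposition}

\begin{proof}
Grow the tree from $v$ and reveal its stray edges. Suppose that $w(v)>0$ and that $B=B(v)$ has at most $N$ vertices. Let $S=B\setminus I$ be the last generation, and let $n''=n-|I|$. We first show that, outside an event of unconditional probability $\negl$,
\begin{equation}\label{eq:flux}
\mathbf P(X_T\notin B,\ X_{T+1}\in B)=(1+O(\log^{-5}n))\,|S|/n.
\end{equation}

Form a digraph $D'$ on $[n]\setminus I$ by keeping all edges with tail outside $B$, and giving each vertex of $S$ a new set of $r$ independent uniform edges. Given the history, $D'$ is a copy of $D(n'',r)$. Let $\alpha'_s$ be the analogue of $\alpha_s$ for $D'$. By symmetry, $\alpha'_{T+1}(S)$ is distributed as the sum of $|S|$ values of $\alpha'_{T+1}$ sampled without replacement. Lemma~\ref{lem:crude} and Hoeffding's inequality for such samples~\cite{Hoe} show that wop
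\begin{equation}\label{eq:sample}
\alpha'_{T+1}(S)=\frac{|S|}{n''}+O\Bigl(\frac{M\sqrt{|S|}\log n}{n}\Bigr)=(1+O(\log^{-5}n))\frac{|S|}n.
\end{equation}

Let $\tau$ be the hitting time of $B$, and put
\[
g(x)=\mathbf P_x(\tau\le T+1),\qquad \Psi=\frac1n\sum_{x\notin B}\mathbf P_x(\tau=T+1).
\]
These depend only on edges with tail outside $B$, so they are the same in $D$ and $D'$. By Lemma~\ref{lem:crude}, wop $\sum_xg(x)\le(T+2)NM$.

Consider the edges of $D$ that leave $B$, together with the new edges of $D'$. There are at most $2rN$ of them. Their heads are independent of each other and of $g$, and each is uniform on a set of size at least $n/2$. When the above bound on $\sum_xg(x)$ holds, the sum of $g$ over these heads has conditional mean at most $1$. So wop this sum is at most $\log^2n$.

In either digraph, a walk which enters $B$ at time $T+1$ and has visited $B$ before must traverse one of these edges and then hit $B$ again. A given edge is traversed at a given step with probability at most $M/n$. Hence both $\mathbf P(X_T\notin B,X_{T+1}\in B)$ and $(n''/n)\alpha'_{T+1}(S)$ lie between $\Psi$ and $\Psi+(T+1)M(\log^2n)/n$. Since $|S|\ge\omega/r$, this and~\eqref{eq:sample} prove~\eqref{eq:flux}.

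By a union bound and~\eqref{eq:mix}, whp~\eqref{eq:flux} holds for all $v\in V(D_0)$ with $\mathbf P_\pi$ in place of $\mathbf P$. Whp $D_0$ is not contained in any $B(v)$, and the walk can enter $B$ only through $S$. Decomposing the stationary walk at its last entrance into $B$ gives
\[
\pi(v)=\sum_{u\in S}\mathbf P_\pi(X_0\notin B,\ X_1=u)\,G(u),
\]
where $G(u)$ is the sum of $r^{-\text{length}}$ over all walks from $u$ to $v$ inside $B$.

If there is no stray edge, then $G(u)=r^{-\sigma(v)}$. Suppose there is exactly one. For each $m\ge1$, at most one walk uses it exactly $m$ times, and that walk has length at least $\sigma(v)+m-1$. So $r^{-\sigma(v)}\le G(u)\le3r^{-\sigma(v)}$. By Lemma~\ref{lem:explore}(a), whp no $v$ has two stray edges. Since $w(v)=r^{-\sigma(v)}|S|$, the proposition follows.
\end{proof}

By~\eqref{eq:Q} and Lemmas~\ref{lem:mgf} and~\ref{lem:stop}, the probability that $\hat w$ lies in $(0,n^{-\eta/2}]\cup[\sqrt{\log n},\infty)$ is $o(N^{-2})$. So Lemma~\ref{lem:explore}(a) and~\eqref{eq:transfer} show that
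\begin{equation}\label{eq:stray}
\text{whp, every $v\in V(D_0)$ whose tree has a stray edge has }n^{-\eta/2}<w(v)<\sqrt{\log n}.
\end{equation}

\subsection{The law of \texorpdfstring{$\pi_{\min}$}{pimin}}

\begin{proof}[Proof of Theorem~\ref{thm:dist}(i) and (ii)]
By Proposition~\ref{prop:towers} and~\eqref{eq:Q}, uniformly for $x$ in compact subsets of $(0,\infty)$,
\[
\Pr(w_{\min}>xn^{-\eta})=\exp\bigl(-\theta Q(xn^{-\eta})x^{1/\eta}\bigr)+o(1).
\]
Proposition~\ref{prop:pi} and~\eqref{eq:stray} then give $n\pi_{\min}=(1+o_p(1))w_{\min}$. Part (i) follows, since $Q$ is uniformly continuous as a function of $\log x$.

Suppose that $t-m_n$ is bounded, so that $\eps_t=\Theta(n^{-\eta})$. By Proposition~\ref{prop:small} and the treatment of dead vertices in Section~\ref{sec:proof}, whp $\diam(D)\le t$ holds if and only if $w_{\min}>\eps_t$. By the previous paragraph, whp this holds if and only if $n\pi_{\min}>\eps_t$, that is, if and only if $t+1>\log_r((r-1)(\log n)/\pi_{\min})$. Since $\diam(D)-m_n$ is tight, (ii) follows.
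\end{proof}

\subsection{The asymptotics of \texorpdfstring{$\pi_{\max}$}{pimax}}
Recall that $\Lambda(\zeta_n)=\log n$, and put $z_n=(\log n)/\zeta_n$.

\begin{lemma}\label{lem:right}
We have $\zeta_n=\Theta(r^{\log^*n})$. For fixed $a\in(0,1)$,
\[
\Pr(W>(1+a)z_n)=o(1/n)\qquad\text{and}\qquad\Pr(W>(1-a)z_n)\ge n^{-1+a/2-o(1)}.
\]
\end{lemma}

\begin{proof}
Let $b_k=\Lambda(r^k)$. Then $b_0\ge1$ and $b_{k+1}=r(e^{b_k}-1)$. Thus $b_{k+1}\ge e^{b_k}$ and $b_{k+1}+\log r\le e^{b_k+\log r}$. Hence $\log^*b_k=k+O(1)$, which gives the order of $\zeta_n$.

For $0<c<1$, convexity gives $\Lambda(c\zeta_n/r)\le c\Lambda(\zeta_n/r)$. So $\Lambda(c\zeta_n)\le r(1+(\log n)/r)^c=o(\log n)$. By Markov's inequality, $\Pr(W>(1+a)z_n)\le n^{-c(1+a)+o(1)}$. Taking $c$ close to $1$ proves the upper bound.

For the lower bound, let $V=\Lambda''/(\Lambda')^2$. Differentiating the functional equation twice gives
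\[
V(rs)=r^{-1}e^{-\Lambda(s)}(1+V(s)).
\]
It follows that $V$ is bounded on $[0,\infty)$, and then that $V(s)\to0$ as $s\to\infty$. Let $y=(1-a/2)z_n$. Since $y\to\infty$ and $\Lambda'(\zeta_n)\ge z_n$, the solution $s$ of $\Lambda'(s)=y$ satisfies $s<\zeta_n$ and $s\to\infty$. Under the law with density $e^{sW-\Lambda(s)}$, the variable $W$ has mean $y$ and variance $V(s)y^2=o(y^2)$. So under this law $W=(1+o(1))y$ with probability at least $1/2$. As $\Lambda(s)\ge0$,
\[
\Pr(W>(1-a)z_n)\ge\tfrac12e^{-(1+o(1))sy}\ge n^{-1+a/2-o(1)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dist}(iii)]
Fix $a\in(0,1/2)$. By Lemmas~\ref{lem:right} and~\ref{lem:stop}, \eqref{eq:transfer} and a union bound, whp $w_{\max}\le(1+2a)z_n$.

Let $p=\Pr(\hat w>(1-2a)z_n)$, so that $p\ge n^{-1+a/3}$. Let $U$ count the vertices $v$ with $w(v)>(1-2a)z_n$ and $|B(v)|\le\log^{33}n$. Then $\E U=(1+o(1))np$. Condition on the tree of a vertex $u$ counted by $U$. For $v\notin B(u)$, grow a second tree from $v$. Its weight is $w(v)$ unless there is a stray edge. By Lemma~\ref{lem:explore}, the conditional mean of $U$ is therefore at most
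\[
N+n\bigl((1+o(1))p+2rN^2/n\bigr)=(1+o(1))np.
\]
Thus $\E U^2\le(1+o(1))(\E U)^2$, and whp $U>0$.

We conclude that $w_{\max}=(1+o_p(1))z_n$. Since $z_n/\sqrt{\log n}\to\infty$, Proposition~\ref{prop:pi} and~\eqref{eq:stray} give $n\pi_{\max}=(1+o_p(1))z_n$.
\end{proof}

\end{document}
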